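# Quasiresonances in kink-antikink collisions of the double sine-Gordon equation and the resonance frequency at small R

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated kink-antikink collisions in the double sine-Gordon (DSG) equation are analysed for small values of the parameter $R$. From the field equation, with controlled errors, we obtain the time between the second and third collisions in terms of the time between the first and second. The formula proves that quasiresonances exist and gives their positions and heights. The resonance condition contains a nonlinear phase, expressed through the error function, so no single frequency describes all the peaks. Measured from the edge of the continuum, the effective frequency lies asymptotically more than $10/3$ times as deep as the discrete level of an isolated kink.

## 1. Introduction

A slow kink and antikink of the $\lambda\phi^4$ theory lose energy in a collision and capture each other [1]. Campbell, Schonfeld and Wingate [2] explained why, at certain velocities, they nevertheless escape after the second collision. These velocities obey
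$$\omega T_{12}=\delta+2\pi n,\tag{1}$$
where $T_{12}$ is the time between the two collisions and $\omega$ is close to the frequency $\omega_1$ of the kink's discrete mode.

The DSG equation is
$$\phi_{tt}-\phi_{xx}+\frac{2}{1+4\eta}\Big(2\eta\sin\phi-\sin\frac\phi2\Big)=0,\qquad \eta=\tfrac14\sinh^2R .$$
We put $\varepsilon=\sinh^2R$ and $u=\phi/2-\pi$, which gives
$$u_{tt}-u_{xx}+V'(u)=0,\qquad V(u)=1-\cos u-\frac{\varepsilon(1-\cos u)^2}{2(1+\varepsilon)} .\tag{2}$$
The kink is $\Lambda(Q(x))$. Here $Q=4\arctan e^x$ is the sine-Gordon (SG) kink, and $\Lambda$ is the odd increasing function with $\tan\frac{\Lambda(U)}2=\sqrt{1+\varepsilon}\,\tan\frac U2$.

At $R=0.5$ Campbell, Peyrard and Sodano [3] found *quasiresonances* instead of escape windows. These are peaks in the time $T_{23}$ between the second and third collisions, viewed as a function of the initial velocity. The peaks fit (1) with $\omega<\omega_1$. Gani and Kudryavtsev [4] attributed the shift to the even level of the kink-antikink system as a whole, averaged over the separation. Their argument is qualitative.

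Modes of composite configurations have since explained resonances in other models [5,6]. DSG collisions have been simulated in more detail [7], and in another deformed SG model the windows were seen to close as the discrete level approaches the continuum [8]. Analytic resonance conditions have been derived for collective-coordinate truncations [9]. The loss in one nearly integrable collision is a classical subject of formal perturbation theory [10]. Rigorous work on the field equation covers distant kink-antikink pairs and repulsive kink-kink collisions [11]. For the isolated DSG kink it is known [12,13] that
$$\omega_1^2=1-\tfrac{16}{9}\varepsilon^2+O(\varepsilon^3).\tag{3}$$
We know of no derivation of the quasiresonances, or of their frequency, from Eq. (2). This paper gives one.

Let $L=\log(1/\varepsilon)$ and $\gamma_v=(1-v^2)^{-1/2}$. The initial data are the value and time derivative at $t=0$ of
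$$\Lambda\big(Q(\gamma_v(x-x_0+vt))\big)-\Lambda\big(Q(\gamma_v(x+x_0-vt))\big).$$
A *collision* is a zero of $\int u\,\mathrm{sech}\,x\,dx$. Using zeros of $u(t,0)$ instead changes the times by less than $\varepsilon^{1/2}$. With $\omega=\sqrt{1+k^2}$, define
$$\beta(k)=\frac{8\pi\omega}{3}\int(\omega\cosh x-1)e^{-\omega\cosh x}\cos kx\,dx,\qquad B=\frac1{32\pi}\int\beta^2dk .$$
In terms of modified Bessel functions, $\beta_0=\beta(0)=\frac{16\pi}3\,(K_1(1)-K_0(1))>0$. Finally, put
$$\varkappa=\tfrac83\varepsilon,\qquad G(\tau)=1+\sqrt{\pi i\tau}\,e^{i\tau}\,\mathrm{erfc}(-\sqrt{i\tau})=|G|e^{i\theta(\tau)},\qquad\theta(0)=0 .$$
The Appendix shows that $|G|\ge1$ and $\theta'>5/6$. It also shows that $\theta\sim\sqrt{\pi\tau/2}$ as $\tau\to0$ and $\theta=\tau+\pi/4+O(\tau^{-3/2})$ as $\tau\to\infty$.

**Theorem.** *Fix $\lambda\ge5$ with $\lambda^2B>1$. Let $\varepsilon$ be sufficiently small and $5L\le x_0\le\lambda L$. There are numbers $v_+=(\sqrt B+o(1))\varepsilon$ and $\Delta=(B+o(1))\varepsilon^2$ with the following properties. For $\varepsilon/\lambda\le v\le v_+$ the kinks collide at least three times, and $T=T_{12}$ and $T_{23}$ are continuous in $v$. The time $T$ is of order $\varepsilon^{-1}$ at $v=\varepsilon/\lambda$ and first reaches $\lambda\varepsilon^{-2}$ at $v_+$. Uniformly in $v$, with $\tau=\varkappa^2T/2$,*
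$$\frac{\pi^2}{T_{23}^2}=\frac{\pi^2}{T^2}+\Delta-\frac{\beta_0^2\varepsilon^2|G(\tau)|}{8\sqrt{2\pi T}}\Big[\cos\Big(T+\frac\pi4-\theta(\tau)\Big)+O(\varepsilon^{1/8})\Big].\tag{4}$$

**Corollary.** *This range of velocities contains no two-bounce escape window. It contains a sequence of $(\lambda/2\pi+o(1))\varepsilon^{-2}$ peaks of $T_{23}(v)$, labelled by consecutive integers $n$. They have relative height of order $T^{-1/2}$ and are located at*
$$T+\frac\pi4-\theta\Big(\frac{32}{9}\varepsilon^2T\Big)=2\pi n+O(\varepsilon^{1/16}).\tag{5}$$
*Take two peaks whose values of $\tau$ tend to $\tau_1<\tau_2$ as $\varepsilon\to0$, and let $\tilde\omega$ be the frequency obtained by fitting (1) to them. Then*
$$\frac{1-\tilde\omega}{1-\omega_1}\longrightarrow4\,\frac{\theta(\tau_2)-\theta(\tau_1)}{\tau_2-\tau_1}>\frac{10}3 .\tag{6}$$

Section 2 separates the motion of the kinks from the radiation. Section 3 controls both through three collisions. Section 4 computes the energy exchange and completes the proofs.

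## 2. General approach

### The pair

We describe the SG pair by a point $m=(a,b)$, where $a$ is the position coordinate of Ref. [14]. Set
$$\sigma=\mathrm{sech}\,a,\qquad h=b^2-\sigma^2,\qquad\gamma=\sqrt{1+h},\qquad d=(b^2+\sigma^2+\varepsilon^4)^{-1/2},$$
$$U=Q(\gamma x+a)-Q(\gamma x-a)=4\arctan\frac{\sinh a}{\cosh\gamma x},$$
$$\rho=\cosh^2\gamma x+\sinh^2a,\qquad\ell=\log\rho,\qquad c=\cos\frac U2 .$$
We work in the region $1/2\le\gamma\le2$. If $\dot m=X_0=(b,-\sigma^2\tanh a)$, then $h$ is constant and $U$ solves the SG equation. A subscript $t$ on a function of $m$ means the derivative along $X_0$.

Call a coefficient *localized* if it and its derivatives are bounded by $\min(1,e^{|a|-\gamma|x|})$ times a polynomial in $|a|+|x|$. In this section $O$ and $\lesssim$ allow powers of $1+|a|$.

Following the idea of the deformation method [15], we approximate $(u,u_t)$ by $\Phi(m)=(\Lambda(U),\Lambda'(U)U_t)$. We have
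$$V(\Lambda(U))=\Lambda'^2(1-\cos U),\qquad U_t^2-U_x^2+2(1-\cos U)=16\gamma^2/\rho .$$
Hence the vector field of (2) at $\Phi$ is $\Phi_t+(0,\varepsilon S)$, where
$$S=-\frac{16\gamma^2\Lambda''(U)}{\varepsilon\rho}=S_0+O(\varepsilon\sigma^2),\qquad S_0=\frac{8\gamma^2\sin U}{\rho}.$$
The functions $S/\sigma^2$ and $W=(V''(\Phi_1)-\cos U)/\varepsilon$ are localized.

Let $\Omega(\xi,\xi')=\int(\xi_1\xi_2'-\xi_2\xi_1')dx$. The solution is even in $x$. By the implicit function theorem we can write it as
$$(u,u_t)=\Phi(m)+\xi,\qquad \Omega(\partial_a\Phi,\xi)=\Omega(\partial_b\Phi,\xi)=0 .$$
Put $\mu=\dot m-X_0$, $\Omega_{jk}=\Omega(\partial_j\Phi,\partial_k\Phi)$ and $N=V'(\Phi_1+\xi_1)-V'(\Phi_1)-V''(\Phi_1)\xi_1$. Differentiating the two constraints gives
$$\sum_k\big[\Omega_{jk}-\Omega(\partial_j\partial_k\Phi,\xi)\big]\mu_k=\int\partial_j\Phi_1\,(\varepsilon S-N)\,dx+\varepsilon\int\partial_jS\,\xi_1\,dx .\tag{7}$$
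Write $\mu=\mu^0+\nu$, where $\mu^0=O(\varepsilon\sigma^2)$ is the solution at $\xi=0$.

Let $H$ be the conserved energy and $M$ the kink mass. Define $E$ by $H(\Phi)=2M\sqrt{1+E}$. The field $X=X_0+\mu^0$ satisfies $\partial_jH(\Phi)=\sum_kX_k\Omega_{kj}$, so it preserves $E$.

The relations $H(\Phi)=2M\gamma$ and $\Omega_{ab}=2M/\gamma$ are exact at $\varepsilon=0$. They also hold in the limit $|a|\to\infty$, where $\Phi$ splits into two boosted kinks with error $O(\sigma)$. So both hold up to $O(\varepsilon\sigma)$, and
$$\partial_aE=-(2+O(\varepsilon\sigma))X_b,\qquad\partial_bE=(2+O(\varepsilon\sigma))X_a .\tag{8}$$
Since $\rho\sigma^2=1+\sigma^2\sinh^2\gamma x$, the integral $\sigma^{-2}\int\partial_a\Phi_1S\,dx$ also converges as $a\to\pm\infty$ with error $O(\sigma)$. Its two limits are opposite and smooth in $b$. Thus there is a constant $\Gamma=1+O(\varepsilon)$ with
$$X_b=-\Gamma\sigma^2\tanh a+O(\varepsilon\sigma^2/d),\qquad E=b^2-\Gamma\sigma^2+O(\varepsilon\sigma^2/d).\tag{9}$$
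The second relation follows by integrating (8) from $|a|=\infty$.

### The radiation

If $q_{tt}-q_{xx}+q=0$, then
$$Dq=q_{xx}-\ell_xq_x-\ell_tq_t+(h+c)q\tag{10}$$
solves the SG equation linearized about $U$. This is the limit of Hirota's three-soliton formula [16] in which one soliton is infinitesimal. For related uses of Bäcklund transformations see [17].

Regard $D$ as the matrix differential operator $(q,q_t)\mapsto(Dq,(Dq)_t)$, and let $\dagger$ denote the adjoint with respect to $\Omega$. The Appendix verifies (10) and proves that, on even functions,
$$D^\dagger D=(\gamma^2-\partial_x^2)^2,\qquad\ker D^\dagger=\mathrm{span}(\partial_a\Phi,\partial_b\Phi)\big|_{\varepsilon=0}.\tag{11}$$

It is convenient to remove the dependence on $m$ at spatial infinity. Define $\tilde D$ by replacing $\ell_x$ with $\ell_x/\gamma$ and dropping $h$ in (10). Its derivatives in $m$ have localized coefficients. The function $\tilde Dq$ solves the linearized equation up to a combination of $q,q_t,q_x,q_{xx},q_{xt}$ whose coefficients are $h$ times localized functions.

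Let $\hat\omega=(1-\partial_x^2)^{1/2}$ and $J=\tilde D\hat\omega^{-2}$. Our radiation variable is
$$\psi=\Pi\xi:=q_1+i\hat\omega^{-1}q_2,\qquad \mathbf q=(q_1,q_2)=J^\dagger\xi .$$
We use the norms
$$\|\psi\|_-=\|\langle x\rangle^{-5}\psi\|_{L^2},\qquad\|\psi\|_+=\|\langle x\rangle^{5}\psi\|_{H^1},\qquad\langle x\rangle=\sqrt{1+x^2}.$$

By (11), $JJ^\dagger$ differs by $O(\varepsilon+|h|)$ from the symplectic projection onto the constraint space. A Neumann series then gives $\xi=(J+O(\varepsilon+|h|))\mathbf q$, both in $H^1\times L^2$ and in $L^2\times H^{-1}$ with weight $\langle x\rangle^{-5}$. In particular,
$$\|\xi_1\|_\infty\lesssim\|\psi\|_\infty+(\varepsilon+|h|)\|\psi\|_{H^1},$$
and pairings of $\xi$ with localized functions are $O(\|\psi\|_-)$. From (7) and (8),
$$|\nu|\lesssim\varepsilon\sigma^2\|\psi\|_-+\|\psi\|_-^2,\qquad|\dot E|\lesssim\sigma^2|\nu_a|+|\nu_b|/d .\tag{12}$$

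Applying $\Pi$ to the equation for $\xi$ gives
$$\psi_t+i\hat\omega\psi=\varepsilon F(m)+\mathcal N+\mathcal C ,\tag{13}$$
where
$$\varepsilon F=\Pi[(0,\varepsilon S)-\mu^0\!\cdot\partial\Phi],\qquad\mathcal C=-\Pi(0,V'(\xi_1)-\xi_1).$$
The term $\mathcal N$ is the sum of the $O(h)$ defect of $\tilde D$ and
$$-\Pi(0,\varepsilon W\xi_1)-\Pi(0,N-V'(\xi_1)+\xi_1)-\Pi(\nu\cdot\partial\Phi)+(\mu\cdot\partial\Pi)\xi .$$
Here $\Pi\partial\Phi=O(\varepsilon+|h|)$ and $|N-V'(\xi_1)+\xi_1|\le C|\sin(U/2)|\,\xi_1^2$. So all terms of $\mathcal N$ have localized coefficients, and the factor $\hat\omega^{-2}$ makes each gain one derivative. Therefore
$$\|F\|_++\|\partial_mF\|_+\lesssim\sigma^2,\qquad\|\mathcal N\|_+\lesssim(\varepsilon+|h|+\|\xi_1\|_\infty+\|\psi\|_-)\|\psi\|_- .\tag{14}$$
Also $F=F_0+O((\varepsilon+|h|)\sigma^2)$ with $F_0=\Pi(0,S_0)$, and
$$\int\Pi(0,\chi)\,dx=\int(\ell_t+ic)\chi\,dx .\tag{15}$$

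Put $g_0(t)=(2\pi it)^{-1/2}$ and $g_1(t)=g_0(1+t)$. For $t\ge0$ we use the standard stationary-phase estimates for the free Klein-Gordon equation (see [18]):
$$\Big\|e^{-it\hat\omega}\chi-e^{-it}g_1(t)\!\int\!\chi\,dx\Big\|_-\le C\langle t\rangle^{-3/2}\|\chi\|_+,\tag{16}$$
$$\|e^{-it\hat\omega}(\chi_1+i\hat\omega^{-1}\chi_2)\|_\infty\le C\langle t\rangle^{-1/2}(\|\chi_1\|_{W^{2,1}}+\|\chi_2\|_{W^{1,1}}).\tag{17}$$
Split $\chi$ at frequency $\langle t\rangle^{1/3}$, and use (17) below that frequency and Sobolev's inequality above it. This gives
$$\|e^{-it\hat\omega}\chi\|_\infty\le C\langle t\rangle^{-1/6}\|\chi\|_+ .\tag{18}$$

## 3. Small R

Let $\varepsilon/\lambda\le v\le2\sqrt B\,\varepsilon$. Initially $m$ is close to $(-\gamma_vx_0,\gamma_vv)$, and $\|\psi\|_+=O(\varepsilon^4)$ is negligible in all that follows. Denote the zeros of $a$ by $t_1<t_2<t_3$. We stop at time $t_3+1$, or earlier if $\cosh a$ reaches $\lambda\varepsilon^{-2}$ after $t_1$.

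We argue by continuity in time. Assume that $|a|\le2\lambda L$ and
$$\begin{gathered}\|\psi\|_-\le Z\varepsilon d^{-1/2},\qquad\|\psi\|_\infty\le Z\varepsilon d^{-1/6},\qquad\|\psi\|_{H^1}\le Z\varepsilon,\\ |E|\le Z\varepsilon^2,\qquad\int\frac{dt}d\le Z,\end{gathered}\tag{19}$$
with $Z=\varepsilon^{-\delta}$ for a sufficiently small fixed $\delta>0$. In the remaining proofs, $O$ and $\lesssim$ allow fixed powers of $L$ and $Z$, while $C$ is a true constant. We will recover (19) with $CL^C$ in place of $Z$.

Since $d\le\varepsilon^{-2}$, the time interval has length $\lesssim\varepsilon^{-2}$. By (12), $|\mu|\lesssim\varepsilon\sigma^2+\varepsilon^2/d$, and so $|\dot d|\lesssim1$. It follows that
$$\int\langle t-s\rangle^{-\alpha}d(s)^{-l}ds\lesssim\begin{cases}d(t)^{-\min(\alpha,\,l,\,\alpha+l-1)},&\alpha+l\ge1,\\ \varepsilon^{2(\alpha+l-1)},&\alpha+l<1 .\end{cases}\tag{20}$$
Indeed, $d(s)$ is comparable to $d(t)$ when $|t-s|\ll d(t)$. On each remaining dyadic interval, of length $r$, Hölder's inequality gives $\int d^{-l}ds\lesssim r^{\max(1-l,0)}$.

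### The field near the kinks is almost constant in x

With $*$ denoting convolution over past times, define
$$\zeta=e^{it}\int(\varepsilon F+\mathcal N)\,dx,\qquad z=g_1*\zeta .$$
By (14), $\|\varepsilon F+\mathcal N\|_+\lesssim\varepsilon d^{-2}+\varepsilon^2d^{-1/2}$. Also
$$\|V'(\xi_1)-\xi_1\|_{W^{1,1}}\le C\|\xi_1\|_\infty\|\xi_1\|_{H^1}^2\lesssim\varepsilon^3d^{-1/6}.$$
By (17) and (20), the Duhamel integral of $\mathcal C$ is therefore $O(\varepsilon^{7/3})$ in $L^\infty$. Now (16) and (20) give
$$\|\psi-e^{-it}z\|_-\lesssim\varepsilon d^{-3/2}+\varepsilon^2d^{-1/6},\qquad|\dot z|\lesssim\varepsilon d^{-3/2}+\varepsilon^2d^{-1/2}.\tag{21}$$
In particular $|z|\lesssim\varepsilon d^{-1/2}$. In the local norm,
$$\xi_1=c\,\mathrm{Re}(e^{-it}z)+O(\varepsilon d^{-3/2}+\varepsilon^2d^{-1/6}).\tag{22}$$

Insert (22) into (7) with $j=a$. The leading part of $N$ is $-\frac12\sin U\,\xi_1^2$, and
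$$\int\partial_aU\,\sin U\,c^2\,dx=\partial_a\int(1-c^4)\,dx=O(\sigma),$$
because the last integral tends to a function of $b$ alone as $|a|\to\infty$. This cancellation improves (12) to
$$|\nu_b|\lesssim\varepsilon^2d^{-2}+\varepsilon^3d^{-2/3},\qquad|\dot E|\lesssim\varepsilon^2d^{-3}+\varepsilon^3d^{-5/3}.\tag{23}$$
Consequently $|\mu_b|\lesssim\varepsilon^{1/3}d^{-2}$, $|\dot d|\le C$, and $\int|\mu_a|dt\lesssim\varepsilon$.

### The motion of the kinks

On the incoming leg, (23) gives $E=v^2+o(\varepsilon^2)$ as long as $d\ge\varepsilon^{-1/4}$. After that $\sigma^2\gg|E|$. By (9), $b$ stays positive up to $t_1$.

After $t_1$, consider $p=b\cosh a$. It satisfies
$$\dot p=h\sinh a+\mu_b\cosh a+b\mu_a\sinh a .$$
In the zone $|p|\le1/2$ we have $\sigma\lesssim\varepsilon$, and $d$ is comparable to $\cosh a$. There
$$\dot p=-\mathrm{sgn}(a)\,\sigma\,(1-p^2+o(1)).$$
So between zeros of $a$ this zone is crossed at most once, $b$ vanishes at most once, and the zone contributes at most $C$ to $\int\sigma\,dt$. Outside the zone $\sigma\le2|b|$.

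On each interval where $b$ keeps its sign, $a$ is monotone up to $o(1)$. Hence $|a|\le\lambda L(1+o(1))$ and $\int|b|dt\le CL$. Since $1/d\le C(|b|+\sigma)$ throughout, we obtain $\int dt/d\le CL$.

### The amplitude z

The Appendix gives $\int Wc^2dx=-16/3+O(\varepsilon+1/d)$. Using (15) and (22),
$$\int\mathcal N\,dx=2i\varkappa\,\mathrm{Re}(e^{-it}z)+O(\varepsilon^2d^{-2/3}).$$
With $j(t)=e^{it}\int F\,dx$, this means
$$z=g_1*\big(\varepsilon j+i\varkappa z+i\varkappa e^{2it}\bar z+O(\varepsilon^2d^{-2/3})\big).$$
One integration by parts, with (20) and (21), bounds the $\bar z$ term by $O(\varepsilon^2d^{-1/2})$. The difference $g_0-g_1$ is integrable and decays as $t^{-3/2}$. We arrive at the Abel equation
$$z=\varepsilon g_0*j+i\varkappa g_0*z+O(\varepsilon d^{-3/2}+\varepsilon^2d^{-1/6}).$$

The solution of $g=g_0+i\varkappa g_0*g$ has Laplace transform $1/(\sqrt{2is}-i\varkappa)$, so
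$$g(t)=g_0(t)\,G(\varkappa^2t/2).\tag{24}$$
This is the known propagator of an attractive point well [19]. On our time interval $|g|\lesssim t^{-1/2}$ and $|g'|\lesssim t^{-3/2}$. Applying $1+i\varkappa g*$ to the Abel equation and using (20), we get
$$z=\varepsilon\,g*j+O(\varepsilon d^{-3/2}+\varepsilon^2d^{-1/6}).\tag{25}$$

### Closing the estimates

The terms of first order in $\varepsilon$ in (21) and (25) come only from $F$. Since $|\dot d|\le C$ and $\int dt/d\le CL$, they carry no power of $Z$. The other terms are $O(\varepsilon^{4/3}d^{-1/2})$. Hence $\|\psi\|_-\le CL^C\varepsilon d^{-1/2}$.

Then (12) gives $|E|\le CL^C\varepsilon^2$. Next, (18) and (20) give $\|\psi\|_\infty\le CL^C(\varepsilon d^{-1/6}+\varepsilon^{4/3})$, and $\varepsilon^{4/3}\le\varepsilon d^{-1/6}$. Finally,
$$H=2M\sqrt{1+E}-\varepsilon\!\int\! S\xi_1+\tfrac12\|\xi\|^2_{H^1\times L^2}+\tfrac12\!\int\!(V''(\Phi_1)-1)\xi_1^2+O(\|\xi_1\|_{H^1}^3).\tag{26}$$
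Since $|H-2M|\le C\varepsilon^2$, this gives $\|\psi\|_{H^1}\le CL^C\varepsilon$.

All the assumptions are improved. So (19) holds up to the stopping time, and that time is finite.

The function $\Phi_1$ has the sign of $a$, and $\|\xi_1\|_\infty\lesssim\varepsilon$. Zeros of $u(t,0)$ and of $\int u\,\mathrm{sech}\,x\,dx$ therefore lie within $O(\varepsilon)$ of the $t_j$. There the derivative of this integral is $\pm8+o(1)$. Each $t_j$ thus corresponds to exactly one collision, which depends continuously on $v$.

### The time of flight

Consider the flight between two successive zeros of $a$, of duration $T$. Let $E=-w^2$ at the point where $b=0$. Moving away from that point, (23) gives
$$|E+w^2|\lesssim\varepsilon^2d^{-2}+\varepsilon^3d^{-2/3}\ll\sigma^2\tag{27}$$
as long as $d$ is comparable to $\cosh a$. By (9), this comparability then persists throughout the flight.

The angle $\vartheta=\arg(p+iw\sinh a)$ increases by $\pi$ during the flight, and
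$$\dot\vartheta=w\,\frac{1+h+b\mu_a-\mu_b\sinh a\cosh a}{p^2+w^2\sinh^2a}.$$
By (9), (23) and (27), the numerator and the denominator both equal $\Gamma+O(\varepsilon/d+\varepsilon^2+\varepsilon^3d^{4/3})$. Since $d\lesssim1/w$ and $w\lesssim\varepsilon$, integration gives
$$T=(1+o(1))\,\pi/w,\qquad w^2=\pi^2/T^2+O(\varepsilon^3T^{-2/3}).\tag{28}$$
Below, $w_1$ and $w_2$ refer to the first and second flights.

## 4. Calculation of the energy exchange

### One collision

Put $t_*=\varepsilon^{-6/7}$ and move the origin of time to a zero of $a$. Let $m_0(t)$ be the orbit $\sinh a=\pm t$, $b=\pm\sigma$, on which $h=0$. The upper sign refers to the first collision and the lower to the second.

We have $\frac{d}{dt}\sinh a=p+\mu_a\cosh a$ and $p^2=1+h\cosh^2a$. So for $|t|\le t_*$ the quantity $d$ is comparable to $\langle t\rangle$, and
$$m-m_0=O(\varepsilon+\varepsilon^2t^2).\tag{29}$$

Let $\psi_1$ be the retarded solution of $\psi_t+i\hat\omega\psi=F_0(m_0)$. It is smooth and decays locally, with its derivatives. The Appendix shows that
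$$\iint e^{it}F_0(m_0)\,dx\,dt=\pm\beta_0,\qquad\lim_{t\to\infty}\|\psi_1\|_{H^1}^2=16B .\tag{30}$$

Let $\mathcal Q$ be the part of $\dot E$ that is quadratic in $(\varepsilon,\psi)$, evaluated at $m_0$. The quadratic part of (26) is $\frac12\|\psi\|_{H^1}^2+\mathcal R$, where
$$\mathcal R=-\varepsilon\!\int\! S_0\xi_1+\tfrac12\!\int\!(\cos U-1)\xi_1^2+\tfrac12\big(\|J\mathbf q\|^2_{H^1\times L^2}-\|\mathbf q\|^2_{H^1\times L^2}\big).$$
As $x\to\pm\infty$, $\tilde D$ tends to $(\partial_x\mp1)^2$. After integration by parts, $\mathcal R$ therefore has localized coefficients. The quadratic part of $\dot H=0$ is the identity
$$8\mathcal Q=-\varepsilon\,\mathrm{Re}\langle\psi,F_0\rangle_{H^1}-\frac{d\mathcal R}{dt},\tag{31}$$
where the derivative is taken along $\psi_t+i\hat\omega\psi=\varepsilon F_0(m_0)$. Both sides are localized forms, so (31) also holds when a constant is added to $\psi$.

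At the first collision, Duhamel's formula and (29) give
$$\|\psi-\varepsilon\psi_1\|_-\lesssim\varepsilon^{3/2}\qquad\text{for }|t|\le\varepsilon^{-2/7}.\tag{32}$$
By (23), the change of $E$ during the adjacent parts of the motion is $o(\varepsilon^2)$. Integrating (31) and using (30), we find that the collision lowers $E$ by $(B+o(1))\varepsilon^2$. This is the kind of one-collision loss computed formally in [10].

At $v=\varepsilon/\lambda$ the energy $E$ becomes negative, of order $\varepsilon^2$. By (9), $\cosh a$ stays far below $\lambda\varepsilon^{-2}$, so the first flight is completed. At $v=2\sqrt B\varepsilon$ we have $E>0$, and the flight is not completed.

Completion below the stopping level is an open condition on $v$. As $v$ approaches the first value where it fails, $\max\cosh a$ tends to $\lambda\varepsilon^{-2}$. By (28), $T$ then approaches $(\pi+o(1))\lambda\varepsilon^{-2}$. So there is a first velocity $v_+$ with $T=\lambda\varepsilon^{-2}$, and $v_+^2=(B+o(1))\varepsilon^2$. From now on $v\le v_+$, so that $C^{-1}\varepsilon^{-1}\le T\le\lambda\varepsilon^{-2}$.

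### The wave left by the first collision

Put $t_2=0$, so that $t_1=-T+O(\varepsilon)$. Define
$$A=\varepsilon T^{-1/2}\gtrsim\varepsilon^2,\qquad z_0=\varepsilon\beta_0e^{-iT}g(T).$$

Evaluate (25) at $t=-t_*$. By (29), (30) and the bound on $g'$, the times $|s-t_1|\le t_*$ contribute $z_0+O(\varepsilon^{1/7}A)$, since $t_*/T\lesssim\varepsilon^{1/7}$. The other times and the error term contribute
$$O(\varepsilon t_*^{-3/2}+\varepsilon^2t_*^{-1/6})=O(\varepsilon^{1/7}A).$$
In the same way, (21) and (25) give $\|\psi\|_-\lesssim A$ on $[-T/2,-t_*]$.

Now let $|t|\le t_*$. By (16), the sources acting before $-t_*$ produce the field
$$e^{-it}\int_{s<-t_*}g_1(t-s)\zeta(s)\,ds+O(\varepsilon^{1/7}A).$$
We replace $g_1(t-s)$ by $g_1(-t_*-s)$ in this integral.

- For $s<-T/2$ we have $\int|\zeta|ds\lesssim\varepsilon$, so the error is $O(\varepsilon t_*T^{-3/2})$.
- For $s>-T/2$ we have $|\zeta|\lesssim\varepsilon s^{-2}+\varepsilon A$, so the error is $O(\varepsilon t_*^{-3/2}+\varepsilon t_*^{1/2}A)$.

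These errors, and the contribution of $\mathcal C$, are all $O(\varepsilon^{1/7}A)$. Hence, in $\|\cdot\|_-$,
$$\psi(t)=z_0e^{-it}+\int_{-t_*}^te^{-i(t-s)\hat\omega}(\varepsilon F+\mathcal N)\,ds+O(\varepsilon^{1/7}A).\tag{33}$$

It follows that (32) holds at the second collision too, and $E$ again drops by $(B+o(1))\varepsilon^2$. By (9), the second flight is completed. So there is a third collision, and $w_2^2-w_1^2=(B+o(1))\varepsilon^2$.

### The second collision

The oscillating part of the loss can be smaller than the non-oscillating corrections to $B\varepsilon^2$. To isolate it, we compare the solutions with velocities $v$ and $v_+$, both with $t_2=0$. Let $\delta$ now denote the difference between them. The value of $A$ for $v$ bounds the one for $v_+$. On $|t|\le t_*$ set
$$P=\sup\|\delta\psi\|_-,\qquad Y=\sup|\delta E|,\qquad r(t)=\sup_{|s|\le|t|}(|\delta a|+|\delta p|).$$

We have $|\delta b|\lesssim r/\langle t\rangle$. By (8), $|\delta h|\lesssim Y+\varepsilon r\langle t\rangle^{-2}$. Subtracting the two relations $p^2=1+h\cosh^2a$ gives
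$$|\delta p|\lesssim Y\langle t\rangle^2+\varepsilon^{2/7}r .$$
By (7), $|\delta(\mu_a\cosh a)|\lesssim\varepsilon r+\varepsilon P\langle t\rangle^{1/2}$. Integrate the equation for $\sinh a$ from $t=0$, where $\delta a=0$. The result is
$$r\lesssim Y\langle t\rangle^2+\varepsilon P\langle t\rangle^{1/2}.$$

The expressions for $\mathcal N$ and $\dot E$ are smooth in $m$ and $\xi$, and $\|\xi_1\|_\infty\lesssim\varepsilon$ for both solutions. Subtracting them term by term, and using also $|\delta h|\lesssim r\langle t\rangle^{-2}$, gives
$$\|\delta(\varepsilon F+\mathcal N)\|_+\lesssim\varepsilon P+\big(\varepsilon\langle t\rangle^{-2}+\varepsilon^2\langle t\rangle^{-1/2}\big)r,$$
$$|\delta\dot E|\lesssim\varepsilon\langle t\rangle^{-3/2}P+\varepsilon^2\langle t\rangle^{-2}r .\tag{34}$$
By (27) and (28), $|\delta E(-t_*)|\lesssim\varepsilon^{1/2}A$. With (33) and (16) we obtain
$$\|\delta\psi-\delta z_0\,e^{-it}\|_-\lesssim\varepsilon^{1/7}A+\varepsilon^{4/7}P+\varepsilon^{2/7}Y,\qquad Y\lesssim\varepsilon^{1/2}A+\varepsilon P+\varepsilon^{8/7}Y .$$
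Thus $P\lesssim A$, $Y\lesssim\varepsilon^{1/2}A$, and $\delta\psi=\delta z_0e^{-it}+O(\varepsilon^{1/7}A)$.

Now integrate $\delta\dot E$ over $|t|\le t_*$. The following contributions are each $O(\varepsilon^{8/7}A)$:

- the dependence on $\delta m$, which is the second term in (34);
- the times $|t|>\varepsilon^{-2/7}$;
- the error in $\delta\psi$;
- the cubic terms of $\dot E$;
- the replacement of $(m,\psi)$ by $(m_0,\varepsilon\psi_1)$ for $|t|\le\varepsilon^{-2/7}$, by (29) and (32).

What remains is the derivative of $\int_{\mathbb R}\mathcal Q\,dt$ at $\varepsilon\psi_1$ in the direction $\delta z_0e^{-it}$. This direction solves the homogeneous linear equation, so (31) applies. The boundary terms from $\mathcal R$ vanish, because $S_0$ and $\psi_1$ decay locally. By (30) with the lower sign,
$$\delta E(t_*)-\delta E(-t_*)=\frac{\varepsilon\beta_0}8\,\mathrm{Re}\,\delta z_0+O(\varepsilon^{8/7}A).$$

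By (27), $E(-t_*)=-w_1^2$ and $E(t_*)=-w_2^2$ up to $O(\varepsilon^{25/7})$, which is within this error. Let $\Delta$ be the value of $w_2^2-w_1^2+\frac18\varepsilon\beta_0\,\mathrm{Re}\,z_0$ at $v_+$. We have shown that
$$w_2^2=w_1^2+\Delta-\frac{\varepsilon\beta_0}8\,\mathrm{Re}\,z_0+O(\varepsilon^{8/7}A).$$
Substituting (24) and (28) gives (4). Passing from the exponent $1/7$ to $1/8$ absorbs the powers of $L$ and $Z$. The Theorem is proved. ∎

### Proof of the Corollary

The phase $\Theta(T)=T+\pi/4-\theta(\varkappa^2T/2)$ has derivative $1+o(1)$. Consider any interval $|\Theta-2\pi n|\le\pi$ within the range of $T$. By continuity, $T(v)$ maps some interval of velocities onto it, endpoints to endpoints. These velocity intervals can be chosen with disjoint interiors.

On such an interval the prefactor in (4) has relative variation $O(1/T)$. The term $\pi^2/T^2$ varies by $O(T^{-3})$, which is within the error in (4). So $T_{23}^{-2}$ is a constant minus a positive multiple of $\cos\Theta+O(\varepsilon^{1/8})$. The maximum of $T_{23}$ is therefore interior and satisfies (5). The number and heights of the peaks follow directly from (4) and (5).

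Subtracting (5) for two peaks gives
$$1-\tilde\omega=\frac{\varkappa^2}2\,\frac{\theta(\tau_2)-\theta(\tau_1)+o(1)}{\tau_2-\tau_1}.$$
By (3), $1-\omega_1=(1+o(1))\varkappa^2/8$. Together with $\theta'>5/6$, this proves (6). ∎

## Conclusion

At small $R$ the quasiresonances come from interference between the radiation of the second collision and the long waves left by the first. The interference changes the energy loss by a fraction of order $T_{12}^{-1/2}$, which is too little to release the kinks.

For $\tau\gg1$, condition (5) becomes $(1-\varkappa^2/2)T_{12}\approx2\pi n$, and the ratio (6) tends to 4. This is the level of one point well with the combined strength of both kinks. In this regime the result confirms the even-level picture of Gani and Kudryavtsev and makes it quantitative.

For $\tau\ll1$ that level has had no time to separate from the continuum. The wave decays as $t^{-1/2}$, and the ratio (6) grows as $\tau^{-1/2}$. The frequency shift then depends on which peaks are fitted.

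The results are asymptotic, and no explicit range of $R$ is obtained. At $R=0.5$ the frequencies quoted in [4] give a ratio of about $1.7$, so that case lies outside the quantitative range of (6). Velocities above $v_+$ and the motion after the third collision are not treated.

## Appendix

**The operator D.** Put $f=\cosh\gamma x$, $y=\sinh a$ and $\Box=\partial_t^2-\partial_x^2$. Then $c=(f^2-y^2)/\rho$, $y_{tt}=hy$ and $y_t^2=\gamma^2+hy^2$. Differentiation gives
$$c_x=(1-c)\ell_x,\qquad c_t=-(1+c)\ell_t,\qquad\Box\ell=c^2-1,$$
$$(1+c)\ell_t^2+(1-c)\ell_x^2=(1-c^2)(2h+1+c).$$
If $(\Box+1)q=0$, these identities yield
$$\begin{aligned}(\Box+1)Dq&=-2(\Box\ell)q_{xx}-(\Box\ell+2c)_xq_x-(\Box\ell-2c)_tq_t+(2\ell_{tt}+\Box c)q\\&=2(1-c^2)Dq=(1-\cos U)Dq,\end{aligned}$$
which verifies (10).

By analyticity in $m$, it suffices to prove (11) for $h<0$. Then $U$ is a breather, periodic in time. As $x\to\pm\infty$, $D$ tends to $(\partial_x\mp\gamma)^2$, so $D^\dagger D-(\gamma^2-\partial_x^2)^2$ has exponentially decaying coefficients. Its $\Omega$-pairing between two free Schwartz solutions is constant in time, and it tends to zero by dispersion. Hence this operator vanishes.

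The same argument gives $\Omega(D\mathbf q,\xi)=0$ when $\xi$ is the time derivative of the breather. It then applies to the derivative of the breather in $h$, which is periodic up to a multiple of $t$ times the time derivative. So the tangent plane lies in $\ker D^\dagger$.

Finally, $D^\dagger$ is a second-order $2\times2$ system in $x$. Its leading coefficient is triangular with unit diagonal. Its even solutions therefore form a two-dimensional space, which proves (11).

**The constants.** Since $\Lambda(U)=U+\frac\varepsilon2\sin U+O(\varepsilon^2)$, we have
$$W=-\tfrac12\sin^2U-\cos U+\cos2U+O(\varepsilon).$$
On one SG kink the leading term is $2\,\mathrm{sech}^2x-10\,\mathrm{sech}^2x\tanh^2x$, and $c^2=\tanh^2x$. Each kink thus contributes $\frac43-4=-\frac83$ to $\int Wc^2dx$.

On the orbit $\sinh a=t$, substitute $t=fs$, with $f=\cosh x$. Then
$$S_0=\frac{32\,s(1-s^2)}{f^2(1+s^2)^3},$$
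$$De^{i\omega t-ikx}=\Big[-k^2+\frac{1-s^2+2ik\tanh x-2i\omega s/f}{1+s^2}\Big]e^{i\omega t-ikx}.$$
The only pole in the upper half-plane is $s=i$. Its residue gives
$$\int S_0\,De^{i\omega t-ikx}\,dt=\frac{8\pi i}3\,\omega^3e^{-ikx-\omega f}f\,(f+ik\sinh x-2\omega).$$
Moreover,
$$\big[f(f+ik\sinh x-2\omega)-(1-\omega f)\big]e^{-ikx-\omega f}=-\omega^{-1}\partial_x\big[(\sinh x+ikf)e^{-ikx-\omega f}\big].$$
Therefore
$$i\omega^{-2}\iint S_0\,De^{i\omega t-ikx}\,dx\,dt=\beta(k).$$
By the definition of $\Pi$, the left side is the limit of $e^{i\omega t}\omega\hat\psi_1(t,k)$ as $t\to\infty$. Setting $k=0$ and using Plancherel's theorem gives (30). On the orbit $\sinh a=-t$ the source $S_0$ changes sign and $D$ does not.

**The function G.** Differentiation gives $G'=iG+(G-1)/(2\tau)$, that is,
$$|G|'=\frac{|G|-\cos\theta}{2\tau},\qquad\theta'=1+\frac{\sin\theta}{2\tau|G|}.$$
Also
$$G=1+\sqrt{\pi i\tau}\,e^{i\tau}+2i\tau\int_0^1e^{i\tau(1-s^2)}ds .$$
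This gives the behaviour at small $\tau$. In particular $|G|>1$ for small $\tau>0$, and then for all $\tau>0$ by the equation for $|G|$. It also gives $\mathrm{Im}\,G>0$, and hence $\theta'>1$, for $0<\tau\le1$.

For $\tau\ge1$ we use
$$G-2\sqrt{\pi i\tau}\,e^{i\tau}=\tfrac12\sqrt{i\tau}\int_0^\infty e^{-s}(s+i\tau)^{-3/2}ds .$$
The right side has modulus at most $1/(2\tau)$. Thus $|G|>3$ and $\theta'>5/6$. Since $0<\theta(1)<\pi$, it also follows that $\theta=\tau+\pi/4+O(\tau^{-3/2})$.
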